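\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hor}{{\mathrm h}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}

\title[Recovery of conductivity from the impedance tensor]{Unique recovery of a generic three-dimensional conductivity from the Magneto-Telluric impedance tensor}
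\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Magneto-Telluric (MT) method measures a $2\times2$ impedance tensor, the response of the earth to a uniform horizontal source. We prove that this tensor, given on any open part of the surface and any interval of frequencies, determines a generic three-dimensional Lipschitz conductivity among all Lipschitz conductivities. The earth is a layered half-space containing a buried anomaly of arbitrary size and contrast, and both are unknown. Genericity is needed only in one arbitrarily small ball. The proof uses the logarithmic terms that the insulating air produces in the low-frequency expansion of the fields. We show that these terms generically determine all direct current measurements on the surface, even for bounded measurable anisotropic conductivities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

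In the magnetotelluric (MT) method of Tikhonov \cite{Tikhonov50} and Cagniard \cite{Cagniard}, one records the natural horizontal electric and magnetic fields at the surface of the earth and infers the conductivity underneath from their ratio. The sources are distant, and over the area of a survey they act as a uniform horizontal magnetic field. The ratio is then a $2\times2$ matrix, the impedance tensor, which depends on the station and on the frequency. Fitting three-dimensional models to this tensor is now routine \cite{ChaveJones}. This paper concerns the question of whether the tensor determines such a model.

\smallskip

We write $x=(x',z)\in\R^2\times\R$. The earth occupies $\R^3_+=\{z>0\}$ and the air occupies $\{z<0\}$. As usual in MT, displacement currents are neglected and the permeability is a known constant $\mu_0>0$. At frequency $\omega>0$ the fields satisfy
\begin{equation}\label{eq:maxwell}
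\nabla\times E=i\omega\mu_0H\quad\text{and}\quad\nabla\times H=\sigma E .
\end{equation}
For the conductivity $\sigma$ we take the standard model of three-dimensional induction \cite{Weidelt75}.

\begin{Assumption}\label{ass}
In the air $\sigma=0$. In $\R^3_+$, $\sigma$ is a bounded, measurable, uniformly positive definite, real symmetric matrix function of the form
$$
\sigma(x)=\gamma(z)\id+V(x),
$$
where the scalar background $\gamma$ is constant for large $z$, and the anomaly $V$ has compact support in $\R^3_+$.
\end{Assumption}

\noindent
We call such a conductivity \emph{admissible}, and \emph{isotropic} if it is scalar. Regularity assumptions on $\sigma$ refer to its restriction to $\R^3_+$. The solutions of \eqref{eq:maxwell} excited by a uniform horizontal magnetic field form a two-dimensional space. The \emph{impedance tensor} $Z_\sigma(x',\omega)\in\C^{2\times2}$ is defined by requiring that
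$$
E_\hor(x',0)=Z_\sigma(x',\omega)H_\hor(x',0)
$$
for these solutions, where the subscript denotes the horizontal part. For each $\omega$ it is defined on an open dense set of points $x'$; see Section~\ref{sec:direct}. Equality of two impedance tensors means equality wherever both are defined. The inverse problem is to determine $\sigma$ from $Z_\sigma$.

\smallskip

We call a subset of a real Banach space \emph{negligible} if it is a countable union of zero sets of real-analytic functions, none of which vanishes identically. The complement of a negligible set is a dense $G_\delta$. In a separable space it has full measure for every Gaussian measure of full support; see Appendix~\ref{sec:app}. The main result of the paper is the following.

\begin{Theorem}\label{thm:main}
Let $\sigma$ be an admissible isotropic Lipschitz conductivity. Let $X$ be a real Banach space, continuously embedded in the Lipschitz functions supported in a fixed compact subset of $\R^3_+$, which contains $C_0^\infty(B)$ for some ball $B$. There is a negligible set $X_0\subset X$ such that, for every $\beta\in X\setminus X_0$, the conductivity $\sigma_1=e^\beta\sigma$ has the following property.

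If $\sigma_2$ is any admissible isotropic Lipschitz conductivity, and
$$
Z_{\sigma_1}=Z_{\sigma_2}\quad\text{on}\quad\Gamma\times I
$$
for some nonempty open sets $\Gamma\subset\R^2$ and $I\subset(0,\infty)$, then $\sigma_1=\sigma_2$.
\end{Theorem}

\noindent
Only $\sigma_1$ is generic. The competitor $\sigma_2$ need not be close to $\sigma_1$, have the same background, or have its anomaly in the same region. Moreover, $X$ may consist of functions supported in an arbitrarily small ball, and outside that ball $\sigma_1$ is then subject to no condition of genericity. Thus any such conductivity, after an arbitrarily small random perturbation in a small ball, is almost surely determined by its impedance tensor.

\smallskip

Let us review what was known. For a layered earth, uniqueness goes back to Tikhonov \cite{Tikhonov65}; see also Bailey \cite{Bailey} and Weidelt \cite{Weidelt72}. For conductivities depending on two variables there are theorems of Weidelt and Gusarov, which assume analyticity or piecewise analyticity; they are surveyed in \cite{BD}. We know of no uniqueness theorem for the impedance tensor of a three-dimensional earth without a structural assumption of this kind.

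Much more is known if all boundary excitations are available. Ola, P\"aiv\"arinta and Somersalo \cite{OPS} proved uniqueness for Maxwell's equations on a bounded domain, using the method of Sylvester and Uhlmann \cite{SU}. Assylbekov and de Hoop \cite{AdH}, whose work is our starting point, treated the case of zero permittivity that is relevant to MT. They recover a $C^2$ conductivity and permeability from the impedance \emph{map} at one frequency, and they allow local data under a reflection hypothesis. The impedance map is the response to every tangential magnetic field, including those that drive current through the surface. An MT survey supplies two excitations per frequency, and neither drives current through the surface. For a spherical earth in an insulator, with all inducing fields available and only magnetic fields observed, Huang, Ren and Tang \cite{HRT} recently proved uniqueness for axisymmetric conductivities.

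The impedance tensor depends on three variables, as does $\sigma$. In this respect the problem resembles fixed angle inverse scattering. There, Rakesh and Salo \cite{RS} determine a potential from two opposite plane waves, and Oksanen, Rakesh and Salo \cite{ORS} distinguish a variable velocity from a constant one. In MT the unknown coefficient plays the role of the velocity, and the illumination comes from one side only.

\smallskip

We deduce Theorem~\ref{thm:main} from a reduction of MT to the direct current problem of Calder\'on. Let $\dot H^1$ be the space of functions in $L^6(\R^3_+)$ with gradient in $L^2$. For $f\in C_0^\infty(\R^2)$, let $v\in\dot H^1$ solve
\begin{equation}\label{eq:dc}
\int_{\R^3_+}\sigma\nabla v\cdot\nabla w\,dx=\int_{\R^2}f(x')w(x',0)\,dx'\quad\text{for all}\quad w\in\dot H^1,
\end{equation}
and set $\mathcal D_\sigma f:=v|_{z=0}$. This is the surface voltage produced by the injected current $f$. In Definition~\ref{def:nd} we call $\sigma$ \emph{nondegenerate} if its static polarization tensors satisfy an explicit sequence of finite-dimensional rank conditions. The second result requires neither regularity nor isotropy.

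\begin{Theorem}\label{thm:reduction}
Let $\sigma_1$ and $\sigma_2$ be admissible, and let $\sigma_1$ be nondegenerate. Suppose that $Z_{\sigma_1}=Z_{\sigma_2}$ on $\Gamma\times I$ for some nonempty open sets $\Gamma\subset\R^2$ and $I\subset(0,\infty)$. Then $\sigma_1$ and $\sigma_2$ have the same background, and $\mathcal D_{\sigma_1}=\mathcal D_{\sigma_2}$.
\end{Theorem}

\noindent
A link between low-frequency MT and Calder\'on's problem was anticipated in \cite{AdH}; for the low-frequency limit of full boundary data see \cite{Lassas}. In our setting the limit $\omega\to0$ yields only two direct current experiments. All the others have to be extracted from the higher terms of the expansion.

\begin{Remark}\label{rem:sharp}
Theorem~\ref{thm:reduction} is false without a hypothesis on $\sigma_1$. Take $\sigma_1=\id$ and $\sigma_2=\id+\beta e_3e_3^T$, where $e_3$ is the vertical unit vector, $0\le\beta\in C_0^\infty(\R^3_+)$ and $\beta\ne0$. The electric fields excited in $\sigma_1$ are horizontal, so $Z_{\sigma_1}=Z_{\sigma_2}$. If $\mathcal D_{\sigma_1}f=\mathcal D_{\sigma_2}f$ for a real $f$, then by the Dirichlet principle the two potentials are one harmonic function $v$ with $\beta\,\p_zv=0$. This forces $f=0$. We do not know whether the exceptional set in the isotropic Theorem~\ref{thm:main} can be removed, and we prove no stability estimate.
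\end{Remark}

The proof runs as follows. Put $s=-i\omega\mu_0$. Because the air is insulating, the solution operator of the layered earth has the form
$$
R(s)+\sqrt s\,P(s)+(s\log s)M(s)
$$
near $s=0$, with $R$, $P$ and $M$ holomorphic. Logarithms of this kind are familiar from scattering in even dimensions \cite{CD}, but they are absent for a conductor filling $\R^3$. Each power of $\log s$ in the data is the response of the anomaly to a further incident field, obtained from the previous one by scattering and applying $M$. For nondegenerate $\sigma_1$, these fields suffice to determine the response to all transverse electric fields. The substitution $\sqrt s\mapsto-\sqrt s$ then gives the response to transverse magnetic fields, which become direct current fields at $s=0$. To show that nondegeneracy is generic, we prove that the polarization tensors satisfy no polynomial identity. Here we insert thin, highly conducting wires, an idea borrowed from the construction of nonlocal effective media by Camar-Eddine and Seppecher \cite{CS}. The preliminary passage from the impedance to the surface fields follows an idea of Dmitriev and Berdichevsky; see \cite{BD}.

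\smallskip

Section~\ref{sec:direct} treats the direct problem and recovers the surface fields from $Z_\sigma$. Section~\ref{sec:low} contains the low-frequency expansion, and Section~\ref{sec:nd} introduces nondegenerate conductivities. Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:reduction}. In Section~\ref{sec:wire} we show that nondegeneracy is generic, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. Appendix~\ref{sec:app} records the properties of negligible sets.

\section{Well-posedness of the direct problem}\label{sec:direct}

We let $s=-i\omega\mu_0$ range over $\C\setminus(-\infty,0]$ and put $k=\sqrt s$, with the principal branch. We write $\hat f(\eta,z)=\int e^{-i\eta\cdot x'}f(x',z)\,dx'$, $\rho=|\eta|$ and $\theta=\eta/\rho$. A vector $\xi\in\C^2$ is regarded as a horizontal vector in $\C^3$, and $\xi^\perp:=e_3\times\xi$. The pairing $\langle J,F\rangle=\int J\cdot F\,dx$ is bilinear. Symmetry of operators and annihilators of subspaces refer to this pairing.

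\subsection{Solution operator}
For a current $J\in L^2(\R^3_+;\C^3)$, consider
\begin{equation}\label{eq:source}
\nabla\times E=-sH,\quad\nabla\times H=\sigma E-J\quad\text{in}\quad\R^3_+,\qquad
\hat H_\hor=i\theta\hat H_3\quad\text{on}\quad\{z=0\}.
\end{equation}
The boundary condition says that $H$ continues into the air as the gradient of a harmonic function of finite energy. The weak form of \eqref{eq:source} is
\begin{equation}\label{eq:weak}
s^{-1}\mathfrak a(E,F)+\int\sigma E\cdot\overline F\,dx=\int J\cdot\overline F\,dx
\quad\text{for all}\quad F\in H(\curl;\R^3_+),
\end{equation}
where $\mathfrak a$ is the Hermitian form given by
$$
\mathfrak a(E,E)=\int_{\R^3_+}|\nabla\times E|^2\,dx+\frac1{4\pi^2}\int_{\R^2}\rho\,|u(\eta,0)|^2\,d\eta,\qquad u:=\theta^\perp\cdot\hat E .
$$
The second term is bounded by the first, because $\rho|u(\eta,0)|^2\le\int_0^\infty(|\p_zu|^2+\rho^2|u|^2)\,dz$. After multiplication by $e^{i\arg(s)/2}$, the left side of \eqref{eq:weak} is coercive on $H(\curl;\R^3_+)$. Hence there is a unique solution $E=G_\sigma(s)J$. The operator $G_\sigma(s)$ is holomorphic in $s$, and it is symmetric since $\mathfrak a$ is real. On $L^2$ it is bounded uniformly for $s>0$.

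For $\sigma=\gamma$ the problem separates. Let $(j_1,j_2,j_3)$ be the components of $\hat J$ in the frame $(\theta,\theta^\perp,e_3)$, let $h=\theta^\perp\cdot\hat H$, and let a prime on a function denote $\p_z$. In this frame
\begin{equation}\label{eq:frame}
\hat E=\big(\gamma^{-1}(j_1-h'),\,u,\,\gamma^{-1}(j_3+i\rho h)\big),\qquad
\hat H=\big(s^{-1}u',\,h,\,-is^{-1}\rho u\big),
\end{equation}
where $u,h\in H^1(0,\infty)$ solve the transverse electric (TE) and transverse magnetic (TM) problems
\begin{align}
-u''+(\rho^2+s\gamma)u&=sj_2,& u'(0)&=\rho u(0),\label{eq:TE}\\
-(\gamma^{-1}h')'+(\rho^2\gamma^{-1}+s)h&=-(\gamma^{-1}j_1)'+i\rho\gamma^{-1}j_3,& h(0)&=0.\label{eq:TM}
\end{align}

\begin{Lemma}\label{lem:trace}
Let $d_0,s_0>0$. There are $C,c>0$ such that, if $J=0$ for $z<d_0$, $|s|\ge s_0$ and $|\arg s|\le3\pi/4$, then $E=G_\gamma(s)J$ and its magnetic field satisfy
$$
|\hat E_\hor(\eta,0)|+|\hat H_\hor(\eta,0)|\le Ce^{-c(\rho+|k|)}\|\hat J(\eta,\cdot)\|_{L^2(0,\infty)} .
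$$
\end{Lemma}

\begin{proof}
Put $\lambda=\rho+|k|$. After multiplication by $e^{-i\arg(s)/2}$, the quadratic forms of \eqref{eq:TE} and \eqref{eq:TM}, evaluated at $f$, have real part at least $c\int(|f'|^2+\lambda^2|f|^2)\,dz$. Test the equations with $e^{2\vartheta}\bar u$ and $e^{2\vartheta}\bar h$, where $\vartheta=\epsilon\lambda(d_0-z)_+$. For a small fixed $\epsilon>0$ the terms containing $\vartheta'$ are absorbed, and $\vartheta=0$ on the support of $J$. So the $H^1(0,d_0/2)$ norms of $u$ and $h$ are at most $C\lambda^Ne^{-\epsilon\lambda d_0/2}\|\hat J(\eta,\cdot)\|_{L^2}$ for some $N$. The equations give a bound of the same form for $u'$ and $\gamma^{-1}h'$. The claim follows by taking traces in \eqref{eq:frame}.
\end{proof}

\subsection{The impedance tensor}
Let $\psi^b$ be the decaying solution of $\psi''=s\gamma\psi$. The identity $-\psi'(0)\overline{\psi(0)}=\int(|\psi'|^2+s\gamma|\psi|^2)\,dz$ shows that neither of its Cauchy data at $0$ vanishes. We normalize it by $\psi^b(0)=1$. For $p\in\C^2$, the fields
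$$
E^b=\psi^bp,\qquad H^b=-s^{-1}(\psi^b)'p^\perp
$$
solve \eqref{eq:maxwell} in the layered earth, and $H^b$ continues into the air as a uniform horizontal field. On the surface,
$$
E^b=Z^bH^b:=\zeta(s)H^b\times e_3,\qquad\zeta(s):=-s/(\psi^b)'(0).
$$
For $s>0$ we have $0<\psi^b\le1$. The number $-(\psi^b)'(0)$ is then the minimum of $\int(|f'|^2+s\gamma|f|^2)\,dz$ subject to $f(0)=1$, so $ck\le\zeta(s)\le Ck$.

The field excited by this source in the earth with conductivity $\sigma$ is
\begin{equation}\label{eq:LS}
E:=E^b-G_\sigma(s)(VE^b),\quad\text{and it satisfies}\quad E=E^b-G_\gamma(s)(VE).
\end{equation}
Let $\mathbf E(x',s)$ and $\mathbf H(x',s)$ be the matrices that map $p$ to $E_\hor(x',0)$ and $H_\hor(x',0)$. By Lemma~\ref{lem:trace}, they are real-analytic in $x'$ and holomorphic in $|\arg s|<3\pi/4$, and they tend to $\id$ and $(Z^b)^{-1}$ as $|x'|\to\infty$. We define $Z_\sigma:=\mathbf E\mathbf H^{-1}$ on the open dense set where $\det\mathbf H\ne0$. Lemma~\ref{lem:trace} also shows that $Z_\sigma$ is defined everywhere for large real $s$, and that
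\begin{equation}\label{eq:highs}
\sup_{x'}|Z_\sigma-Z^b|=O(e^{-ck})\quad\text{as}\quad s\to+\infty .
\end{equation}

\subsection{Recovery of the background and of the surface fields}
We use Krein's uniqueness theorem for strings \cite{KW}, in the following special case. If $\gamma$ is measurable and lies between two positive constants, then the Weyl function $s\mapsto-\psi^b(0)/(\psi^b)'(0)$, $s>0$, determines $\gamma$ almost everywhere.

\begin{Proposition}\label{prop:fields}
Let $\sigma_1,\sigma_2$ be admissible, with $Z_{\sigma_1}=Z_{\sigma_2}$ on $\Gamma\times I$. Then $\gamma_1=\gamma_2$, and $\mathbf E_1=\mathbf E_2$ and $\mathbf H_1=\mathbf H_2$ for all $x'\in\R^2$ and $s>0$.
\end{Proposition}

\begin{proof}
The entries of $\det\mathbf H_1\det\mathbf H_2\,(Z_{\sigma_1}-Z_{\sigma_2})$ are polynomials in those of $\mathbf E_j$ and $\mathbf H_j$. By analyticity they vanish for all $x'$ and all $|\arg s|<3\pi/4$. Letting $|x'|\to\infty$ gives $\zeta_1=\zeta_2$, and hence $\gamma_1=\gamma_2=:\gamma$.

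Fix $p$ and a large real $s$. By \eqref{eq:LS}, the difference $(E,H)=(E_1-E_2,H_1-H_2)$ solves \eqref{eq:source} with conductivity $\gamma$ and a buried current. Its horizontal traces belong to $L^2(\R^2)$ and satisfy $E_\hor=Z_{\sigma_1}H_\hor$. By \eqref{eq:highs},
$$
\operatorname{Re}\int_{z=0}(E\times\overline H)\cdot e_3\,dx'\ge\frac{\zeta(s)}2\int_{z=0}|H_\hor|^2\,dx' .
$$
By \eqref{eq:frame} and the boundary conditions in \eqref{eq:TE} and \eqref{eq:TM}, the left side equals $-(4\pi^2s)^{-1}\int\rho|u(\eta,0)|^2\,d\eta\le0$. Thus $H_\hor$ and $E_\hor$ vanish on the surface. Analyticity in $s$ completes the proof.
\end{proof}

\section{Low-frequency expansion of the solution operator}\label{sec:low}

From now on the background $\gamma$ is fixed. Multiplying the conductivities by a constant and dividing $s$ by it, we assume that $\gamma=1$ for $z\ge d$. Let $\Omega$ be a bounded smooth convex domain that contains the supports of the anomalies under consideration. Increasing $d$, we may assume that $\overline\Omega\subset\{d_0<z<d\}$ with $d_0>0$. We denote by $G(s)$ the operator $J\mapsto(G_\gamma(s)J)|_\Omega$ on $L^2(\Omega)=L^2(\Omega;\C^3)$.

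\subsection{Exponential solutions}
For $\xi\in\C^2$ and $s\in\C$, put $\rho^2=-\xi\cdot\xi$. This agrees with the earlier notation when $\xi=\pm i\eta$. Let $\psi_m$ and $(\phi_m,h_m)$, $m=0,1$, solve
\begin{equation}\label{eq:odes}
\psi''=(\rho^2+s\gamma)\psi\qquad\text{and}\qquad\phi'=(\rho^2\gamma^{-1}+s)h,\quad h'=\gamma\phi .
\end{equation}
The values of $(\psi,\psi')$ and $(\phi,h)$ at $z=0$ are $(1,0)$ for $m=0$ and $(0,1)$ for $m=1$. The TE and TM fields
$$
a^m(\xi,s):=e^{\xi\cdot x'}\psi_m\xi^\perp,\qquad
b^m(\xi,s):=-\gamma^{-1}\nabla\times(e^{\xi\cdot x'}h_m\xi^\perp)=\nabla(e^{\xi\cdot x'}\phi_m)-se^{\xi\cdot x'}h_me_3
$$
solve $\nabla\times\nabla\times E+s\gamma E=0$. They are entire functions of $(\xi,s)$ with values in $L^2(\Omega)$, and they vanish at $\xi=0$. Let $\mathcal H(s)\subset L^2(\Omega)$ be their closed linear span, taken over $\xi\in\C^2$ and $m=0,1$.

\begin{Lemma}\label{lem:silent}
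Let $s>0$ and $J\in L^2(\Omega)$. If the horizontal electric and magnetic fields of $G_\gamma(s)J$ vanish on the surface, then $J\in\mathcal H(s)^\perp$.
\end{Lemma}

\begin{proof}
Let $\eta\in\R^2\setminus\{0\}$ and $\kappa=\sqrt{\rho^2+s}$. Let $F_0,F_1$ be the TE fields with $\xi=-i\eta$ for which $(\psi,\psi')$ equals $(1,0)$ and $(0,1)$ at $z=d$. Then $F_0-\kappa F_1$ decays as $z\to\infty$. The solution of \eqref{eq:TE} has zero Cauchy data at $z=0$, so integration by parts gives $\langle J,F_0-\kappa F_1\rangle=0$.

The functions $f_m(\eta)=\langle J,F_m\rangle$ are entire, and hence $f_0^2=(\eta\cdot\eta+s)f_1^2$ on $\C^2$. If $f_1\not\equiv0$, then at a zero of $\eta\cdot\eta+s$ the left side vanishes to even order and the right side to odd order. So $f_0=f_1=0$, and $J$ annihilates $a^0$ and $a^1$. The same argument, with \eqref{eq:TM} and with $(h,\phi)$ in place of $(\psi,\psi')$, applies to $b^0$ and $b^1$.
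\end{proof}

\subsection{The branch point at zero frequency}
We write $(a\otimes b)J=\langle J,b\rangle a$, and we often omit the argument $s$ of $a^m$ and $b^m$.

\begin{Proposition}\label{prop:expansion}
There are symmetric bounded operators $R(s)$, $P(s)$, $M(s)$ on $L^2(\Omega)$, holomorphic in a disc about $s=0$, such that in the slit disc
\begin{equation}\label{eq:expansion}
G(s)=R(s)+kP(s)+(s\log s)M(s).
\end{equation}
The last two are given by the following integrals over the unit disc of $\R^2$:
\begin{align}
M&=-\frac1{4\pi^3}\int\sum_{m,n=0}^1\Xi_{mn}\,a^m(kt)\otimes a^n(-kt)\,\frac{\sqrt{1-|t|^2}}{|t|}\,dt,\label{eq:M}\\
P&=\frac1{4\pi^2}\int\Big(\sum_{m,n=0}^1\widetilde\Xi_{mn}\,a^m(kt)\otimes a^n(-kt)+c_b\,b^0(kt)\otimes b^0(-kt)\Big)\frac{\sqrt{1-|t|^2}}{|t|^2}\,dt.\label{eq:P}
\end{align}
The symmetric matrices $\Xi,\widetilde\Xi$ and the scalar $c_b$ are holomorphic near the origin of $\C^2$, and are evaluated at $(-s|t|^2,s)$. Moreover,
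\begin{equation}\label{eq:Xi0}
c_b(0,0)=1,\qquad\Xi(0,0)=\begin{pmatrix}c_0&1\\1&0\end{pmatrix},
\end{equation}
where $c_0\in\R$ depends only on $\gamma$.
\end{Proposition}

\begin{proof}
Write $G(s)=(4\pi^2)^{-1}\int G_\eta\,d\eta$, where $G_\eta J=e^{i\eta\cdot x'}\hat E(\eta,z)$ is given by \eqref{eq:frame}--\eqref{eq:TM}. Let $\rho_0>0$ be small. For $\rho\ge\rho_0$ and $|s|\le c\rho_0^2$, the problems \eqref{eq:TE} and \eqref{eq:TM} are uniformly coercive, and $\|\hat E(\eta,\cdot)\|_{L^2}\le C\|\hat J(\eta,\cdot)\|_{L^2}$. By Plancherel's theorem, this part of the integral is holomorphic in a full disc about $s=0$.

For $\rho<\rho_0$ we solve the two problems on $(0,d)$, with the conditions $u'=-\kappa u$ and $\gamma^{-1}h'=-\kappa h$ at $z=d$, where $\kappa=\sqrt{\rho^2+s}$. Fix $\theta$, and regard $\rho$ and $\kappa$ as independent complex variables, with $s=\kappa^2-\rho^2$. We show that $G_\eta$ is holomorphic near $(\rho,\kappa)=(0,0)$, and we compute its odd part in $\kappa$.

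Put $\psi=\psi_0+\rho\psi_1$, and let $\psi_+$ solve the first equation in \eqref{eq:odes} with Cauchy data $(1,-\kappa)$ at $d$. The TE Green function is
$$
g_\kappa(z,\tilde z)=\frac{\psi(\min(z,\tilde z))\,\psi_+(\max(z,\tilde z))}{W(\rho,\kappa)},\qquad W(\rho,\kappa)=\psi'(d)+\kappa\psi(d).
$$
As an entire function of $(\rho,s)$, $\psi-e^{\rho z}$ is divisible by $s$. Therefore $W=(\rho+\kappa)e^{\rho d}+sW_1$ with $W_1$ entire. Since $s=(\kappa+\rho)(\kappa-\rho)$, we get $W=(\rho+\kappa)w(\rho,\kappa)$, where $w$ is entire and $w(0,0)=1$. Hence $sg_\kappa$ is holomorphic near the origin. The difference $g_\kappa-g_{-\kappa}$ is a multiple of $\psi(z)\psi(\tilde z)$. Evaluating it at $z=\tilde z=d$, we find
$$
\frac s2(g_\kappa-g_{-\kappa})=\kappa c_a\,\psi(z)\psi(\tilde z),\qquad
c_a=\frac{-s}{\psi'(d)^2-\kappa^2\psi(d)^2}=\frac1{w(\rho,\kappa)w(\rho,-\kappa)} .
$$
The function $c_a$ is even in $\kappa$, so it is holomorphic in $(\rho,s)$. It is real for real arguments, equals $1$ at the origin, and does not change when $d$ is increased.

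The Wronskian of the TM problem is $\phi_0(d)+\kappa h_0(d)$, which equals $1$ at the origin. So its Green function is holomorphic as well. The same computation shows that its odd part is $-\kappa c_bh_0(z)h_0(\tilde z)$, where $c_b=(\phi_0(d)^2-\kappa^2h_0(d)^2)^{-1}$ is holomorphic in $(\rho^2,s)$. Inserting both results in \eqref{eq:frame}, we see that the odd part of $G_\eta$ is $\kappa\rho^{-2}S_\eta$, where
$$
S_\eta=c_a\,(a^0+\rho a^1)(i\eta)\otimes(a^0+\rho a^1)(-i\eta)+c_b\,b^0(i\eta)\otimes b^0(-i\eta).
$$
Define $\widetilde\Xi$ and $\Xi$ by separating even and odd powers of $\rho$:
$$
c_a(\rho,s)\begin{pmatrix}1&\rho\\\rho&\rho^2\end{pmatrix}=\widetilde\Xi(\rho^2,s)+\rho\,\Xi(\rho^2,s).
$$
This gives \eqref{eq:Xi0}. Define $M$ and $P$ by \eqref{eq:M} and \eqref{eq:P}. The substitution $t\mapsto-t$ shows that they are symmetric and even in $k$. Thus they are holomorphic in $s$.

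It follows from the above that $G(s)$ is bounded in a slit disc and extends continuously to both sides of the slit. At $s=-\tau^2\pm i0$ we have $\kappa=\pm i\sqrt{\tau^2-\rho^2}$ for $\rho<\tau$, while $\kappa$ has no jump for $\rho>\tau$. Substituting $\eta=\tau t$, we obtain
$$
G(-\tau^2+i0)-G(-\tau^2-i0)=\frac{2i}{4\pi^2}\int_{\rho<\tau}\frac{\sqrt{\tau^2-\rho^2}}{\rho^2}S_\eta\,d\eta
=2i\tau P(-\tau^2)-2\pi i\tau^2M(-\tau^2).
$$
This is also the jump of $kP+(s\log s)M$. So $R:=G-kP-(s\log s)M$ is holomorphic in a punctured disc, by Morera's theorem. It is bounded, and hence holomorphic at $0$.
\end{proof}

\subsection{The static limit}
We claim that $R(0)J=\nabla v|_\Omega$, where $v\in\dot H^1$ solves $\int\gamma\nabla v\cdot\nabla w=\int J\cdot\nabla w$ for all $w\in\dot H^1$. Indeed, for $s>0$ the field $E=G_\gamma(s)J$ satisfies $\|E\|_{L^2}\le C$, $\|\nabla\times E\|_{L^2}^2\le Cs$ and $\int(\gamma E-J)\cdot\nabla w=0$, all by \eqref{eq:weak}. So every weak limit of $E$ as $s\to0$ equals $\nabla v$.

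It follows that $\id+R(0)V$ is invertible on $L^2(\Omega)$. Its inverse maps $a$ to $E_a:=a+\nabla v_a$, where $v_a\in\dot H^1$ is the solution of
\begin{equation}\label{eq:va}
\int\sigma\nabla v_a\cdot\nabla w\,dx=-\int Va\cdot\nabla w\,dx\quad\text{for all}\quad w\in\dot H^1 .
\end{equation}
Therefore the symmetric operator
\begin{equation}\label{eq:T}
T(k):=V\big(\id+(R(k^2)+kP(k^2))V\big)^{-1}
\end{equation}
is holomorphic in a full disc about $k=0$. We put $\ft_\sigma(a,b):=\langle T(0)a,b\rangle=\int VE_a\cdot b\,dx$. For real $a$,
\begin{equation}\label{eq:min}
\ft_\sigma(a,a)=\min_{v\in\dot H^1}\int\big(\gamma|\nabla v|^2+V(a+\nabla v)\cdot(a+\nabla v)\big)\,dx,
\end{equation}
where $v$ is real, and the minimum is attained at $v_a$.

\section{Nondegenerate conductivities}\label{sec:nd}

\subsection{Polynomial fields}
Expand in multi-indices $\alpha$ of two variables:
$$
a^m(\xi,s)=\sum_{|\alpha|\ge1}\xi^\alpha a^m_\alpha(s),\qquad b^0(\xi,s)=\sum_{|\alpha|\ge1}\xi^\alpha b_\alpha(s).
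$$
The fields $a^m_\alpha(0)$ are real polynomials in $x$. The fields $b_\alpha(0)$ are real gradients, polynomial in $x'$. All of them satisfy $\nabla\cdot(\gamma a)=0$. On $z=0$, the pair $(a^m_\alpha,\p_za^m_\alpha)$ has $(\nabla x'^\alpha)^\perp/\alpha!$ in position $m$ and zero in the other position, and the horizontal part of $b_\alpha$ is $\nabla x'^\alpha/\alpha!$. So each of the two families is linearly independent.

Let $\mathcal A_l$ and $\mathcal B_l$ be the real spans of the $a^m_\alpha(0)$ and of the $b_\alpha(0)$ with $|\alpha|\le l$, regarded as fields on $\R^3_+$. Put $\mathcal W_l=\mathcal A_l+\mathcal B_l$. The values of $\ft_\sigma$ on these spaces are analogues of the generalized polarization tensors of \cite{AK}. Let $\sT=(\sT_{jl})_{j,l\ge1}$ be the matrix of $\ft_\sigma$ in the family $a^m_\alpha(0)$. Here and below, block $l$ consists of the $2l+2$ indices $(m,\alpha)$ with $|\alpha|=l$.

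\subsection{Orthogonalization}\label{sec:orth}
On $\C^2$-valued polynomials in $t\in\R^2$ that vanish at $0$, consider the symmetric form
$$
(f,g)\mapsto\int_{|t|<1}f(t)^T\,\Xi(-s|t|^2,s)\,g(-t)\,\frac{\sqrt{1-|t|^2}}{|t|}\,dt .
$$
Let $\mathsf B(s)$ be its matrix in the monomial basis, where $(m,\alpha)$ labels the monomial $t^\alpha$ in component $m$. We have $\mathsf B_{jl}=0$ if $j+l$ is odd. At $s=0$ the form is the tensor product of the invertible matrix $\Xi(0,0)$ with a scalar form that is positive definite on real even polynomials and negative definite on real odd ones. Hence $(\mathsf B_{jj'}(0))_{j,j'\le l}$ is invertible for every $l$. The Gram--Schmidt process over $\C[[s]]$ gives a block upper triangular matrix $U(s)$, with $U_{ll}=\id$ and $U_{jl}=0$ for $j+l$ odd, such that
\begin{equation}\label{eq:GS}
U^T\mathsf BU=\diag(D_l(s)).
\end{equation}
The matrices $D_l:=D_l(0)$ are real, symmetric and invertible.

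For $y\in\C^{2l+2}$, the vectors $U_{jl}(0)y$, $j\le l$, are the homogeneous parts of the orthogonal polynomial whose part of degree $l$ is $y$. Define $q_l\in\R^{2l+2}$ by letting $q_l^Ty$ be the coefficient of $t_1$ in component $0$ of this polynomial. Then
\begin{equation}\label{eq:ql}
q_l\ne0\quad\text{for odd }l .
\end{equation}
To see this, let $l=2j+1$, and let $p_j$ be the monic orthogonal polynomial of degree $j$ for the weight $\sqrt{r(1-r)}$ on $(0,1)$. In polar coordinates one checks that $t_1p_j(|t|^2)$, placed in component $0$, is orthogonal to all polynomials of lower degree. The zeros of $p_j$ lie in $(0,1)$, so $p_j(0)\ne0$. Note that $D_l$ and $q_l$ depend only on $\gamma$.

\subsection{The nondegeneracy conditions}
Suppose that $(\sT_{jj'})_{j,j'<l}$ is invertible; this is no condition if $l=1$. For $y\in\C^{2l+2}$, let $\Theta_ly$ be the unique sequence $v=(v_1,\dots,v_l,0,\dots)$ with $v_l=y$ and $(\sT v)_j=0$ for $j<l$. Define a matrix $F_l$ and a linear functional $\varphi_l$ by $F_ly:=D_l(\sT\Theta_ly)_l$ and
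$$
\varphi_l(y):=\begin{cases}
q_l^T(\sT\Theta_ly)_l,&l\text{ odd},\\[2pt]
q_{l-1}^TD_{l-1}^{-1}(\Theta_lF_ly)_{l-1}+q_{l+1}^T(\sT\Theta_ly)_{l+1},&l\text{ even}.
\end{cases}
$$

\begin{Definition}\label{def:nd}
An admissible conductivity $\sigma$ is \emph{nondegenerate} if, for every $l\ge1$,
\begin{enumerate}
\item[(N1)] the matrix $(\sT_{jj'})_{j,j'\le l}$ is invertible;
\item[(N2)] the functionals $\varphi_l\circ F_l^n$, $0\le n\le2l+1$, are linearly independent;
\item[(N3)] if $b\in\mathcal B_l$ and $\ft_\sigma(a,b)=0$ for all $a\in\mathcal A_l$, then $b=0$.
\end{enumerate}
\end{Definition}

\noindent
Condition (N2) is Kalman's observability condition. It says that $\ker\varphi_l$ contains no nonzero subspace invariant under $F_l$.

\begin{Lemma}\label{lem:poly}
There are nonzero real polynomials $\Pi_l$ on the spaces of symmetric bilinear forms on $\mathcal W_{l+1}$, depending only on $\gamma$, such that $\sigma$ is nondegenerate whenever $\Pi_l(\ft_\sigma)\ne0$ for all $l\ge1$.
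\end{Lemma}

\begin{proof}
It suffices to find a nonzero polynomial for each condition and to take their product. For (N1) we use the determinant.

The determinant in (N2) is a real rational function of the blocks $\sT_{jj'}$, $j,j'\le l+1$, and we take its numerator. We need one complex symmetric matrix at which it is nonzero. Write $D_l=OO^T$ with $O$ complex. Replacing $O$ by its product with a suitable real rotation, we can arrange, when $l$ is odd, that no entry of $O^{-1}q_l$ vanishes; this uses \eqref{eq:ql}. Let $(\sT_{jj'})_{j,j'\le l}$ be block diagonal, with $\sT_{jj}=\id$ for $j<l$ and
$$
\sT_{ll}=O^{-T}\Delta O^{-1},\qquad\Delta=\diag(1,2,\dots,2l+2).
$$
Then $\Theta_ly$ has only the block $y$, and $F_l=O\Delta O^{-1}$. By the Vandermonde determinant, (N2) holds if no entry of the row vector $\varphi_lO$ vanishes. For odd $l$ this vector is $(O^{-1}q_l)^T\Delta$. For even $l$ it is $q_{l+1}^T\sT_{l+1,l}O$, and by \eqref{eq:ql} it can be prescribed through the choice of $\sT_{l+1,l}$.

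For (N3), choose a subspace $\mathcal A'\subset\mathcal A_l$ of the same dimension as $\mathcal B_l$, and take the determinant of the form on $\mathcal A'\times\mathcal B_l$. These two subspaces have a common complement in $\mathcal W_{l+1}$. The determinant is nonzero for the pullback of an inner product on the quotient by this complement.
\end{proof}

\subsection{Cyclicity of the plane wave}
From now on $E^b$ denotes the background field with $p=e_2$. We have
\begin{equation}\label{eq:Eb}
E^b=a^0_{(1,0)}(k^2)+\chi(k)\,a^1_{(1,0)}(k^2),\qquad
\chi(k)=-\frac{\psi_0'(d)+k\psi_0(d)}{\psi_1'(d)+k\psi_1(d)}\bigg|_{\rho=0}.
\end{equation}
So $E^b$ is holomorphic near $k=0$, and $\chi(0)=0$.

\begin{Proposition}\label{prop:cyclic}
Let $\sigma$ satisfy \textup{(N1)} and \textup{(N2)} for all $l$. Let $g(k)$ be holomorphic near $k=0$ with values in $L^2(\Omega)$, and suppose that
$$
\big\langle(T(k)M(k^2))^ng(k),E^b\big\rangle\equiv0\quad\text{for all}\quad n\ge0 .
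$$
Then $\langle g(k),a^m_\alpha(k^2)\rangle\equiv0$ for all $m$ and $\alpha$.
\end{Proposition}

\begin{proof}
We work with formal power series in $k$, and $s=k^2$. In every infinite sum below, each power of $k$ receives only finitely many contributions. Let $\mathcal X=\prod_{l\ge1}\C[[k]]^{2l+2}$, and let $[g]\in\mathcal X$ be the sequence with entries $\langle g,a^m_\alpha(s)\rangle$. Put $\mathsf K=\diag(k^l\id)$. Let $\sT(k)$ be the matrix of $\langle T(k)\,\cdot\,,\cdot\,\rangle$ in the family $a^m_\alpha(s)$, so that $\sT(0)=\sT$. Expanding \eqref{eq:M}, we get
$$
[TMg]=-(4\pi^3)^{-1}\,\sT(k)\,\mathsf K\mathsf B\mathsf K\,[g].
$$
Let $\widetilde U=\mathsf K^{-1}U\mathsf K$. Its blocks are $k^{l-j}U_{jl}$, so it is invertible on $\mathcal X$ and equals the identity at $k=0$. By \eqref{eq:GS},
$$
\mathsf K\mathsf B\mathsf K=\widetilde U^{-T}\sD\widetilde U^{-1},\qquad\sD:=\diag(k^{2l}D_l(s)).
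$$
In the coordinates $f=\widetilde U^{-1}[g]$, the operator $-4\pi^3TM$ therefore acts as $A:=\widetilde\sT\sD$, where $\widetilde\sT=\widetilde U^{-1}\sT(k)\widetilde U^{-T}$ equals $\sT$ at $k=0$. By \eqref{eq:Eb} and the definition of $q_j$,
\begin{equation}\label{eq:L}
\langle g,E^b\rangle=L(f):=\sum_{j\text{ odd}}k^{j-1}q_j(k)^Tf_j,
\end{equation}
for certain series $q_j(k)$ with $q_j(0)=q_j$. It suffices to show that
$$
\mathcal N:=\{f\in\mathcal X:L(A^nf)=0\text{ for all }n\ge0\}
$$
is zero. This space is invariant under $A$, and if $f\in\mathcal X$ and $kf\in\mathcal N$, then $f\in\mathcal N$. Suppose that $\mathcal N\ne0$. Then there is a least index $l$ such that $f_l(0)\ne0$ for some $f\in\mathcal N$.

We claim that $k^{2l}$ divides $\sD f$ for all $f\in\mathcal N$. Otherwise $\sD f=k^nv$ with $n<2l$ and $v(0)\ne0$. Since $k^{2j}$ divides $(\sD f)_j$, only the blocks $j<l$ of $v(0)$ can be nonzero. Also $\widetilde\sT v=k^{-n}Af\in\mathcal N$, so $(\sT v(0))_j=0$ for $j<l$, by the choice of $l$. Now (N1) gives $v(0)=0$, a contradiction.

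For $f\in\mathcal N$ we may thus put
$$
v=k^{-2l}\sD f,\qquad f^+=\widetilde\sT v=k^{-2l}Af\in\mathcal N,\qquad y=y(f)=D_lf_l(0).
$$
We have $v_j(0)=0$ for $j>l$, $v_l(0)=y$, and $(\sT v(0))_j=f^+_j(0)=0$ for $j<l$. Hence
$$
v(0)=\Theta_ly,\qquad f^+(0)=\sT\Theta_ly,\qquad y(f^+)=F_ly .
$$
So $Y=\{y(f):f\in\mathcal N\}$ is a nonzero subspace invariant under $F_l$. Applying the first of these identities to $f^+$, we also get
$$
f_j^+=k^{2l-2j}\big(D_j^{-1}(\Theta_lF_ly)_j+O(k)\big)\quad\text{for}\quad j<l .
$$
Consequently the term with index $j$ in the sum \eqref{eq:L} for $L(f^+)$ is $O(k^{l-1+|j-l|})$. If $l$ is odd, only $j=l$ contributes to the coefficient of $k^{l-1}$. If $l$ is even, only $j=l\pm1$ contribute to the coefficient of $k^l$. In both cases this coefficient is $\varphi_l(y)$. Since $L(f^+)=0$, we conclude that $Y\subset\ker\varphi_l$. This contradicts (N2).
\end{proof}

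\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

By Proposition~\ref{prop:fields} the backgrounds agree, so Sections~\ref{sec:low} and \ref{sec:nd} apply to both conductivities with the same $\gamma$ and $\Omega$. Let $T_j(k)$ be the operator \eqref{eq:T} for $\sigma_j$. Fix a disc about $k=0$ in which $T_1$, $T_2$, $P$, $M$ and $E^b$ are holomorphic and $c_b\ne0$. Throughout, $s=k^2$, and $\Psi=\Psi(s)$ denotes any one of the fields $a^m(\xi,s)$, $b^m(\xi,s)$, with $m$ and $\xi$ fixed. By \eqref{eq:M} and \eqref{eq:P}, both $M(s)$ and $P(s)$ vanish on $\mathcal H(s)^\perp$.

\subsection{Separating the powers of the logarithm}
For small $s>0$, equations \eqref{eq:LS}, \eqref{eq:expansion} and \eqref{eq:T} give
$$
V_jE_j=V_j(\id+GV_j)^{-1}E^b=T_j\big(\id+(s\log s)MT_j\big)^{-1}E^b .
$$
By Proposition~\ref{prop:fields} and Lemma~\ref{lem:silent}, $V_1E_1-V_2E_2\in\mathcal H(s)^\perp$. Hence the function
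$$
\Phi(k,\lambda):=\big\langle T_1(\id+\lambda MT_1)^{-1}E^b-T_2(\id+\lambda MT_2)^{-1}E^b,\Psi\big\rangle,
$$
which is holomorphic near the origin of $\C^2$, satisfies $\Phi(k,2k^2\log k)=0$ for small $k>0$.

This implies that $\Phi\equiv0$. Otherwise, let $N$ be the least value of $j+2n$ among the monomials $k^j\lambda^n$ that occur in $\Phi$. Then
$$
\Phi(k,2k^2\log k)=k^NQ(\log k)+O\big(k^{N+1}|\log k|^{N+1}\big)\quad\text{as}\quad k\to0^+,
$$
with a nonzero polynomial $Q$, which is impossible. Expanding in $\lambda$, we find that
$$
T_1(MT_1)^nE^b-T_2(MT_2)^nE^b\in\mathcal H(s)^\perp,\qquad n\ge0,
$$
for all $k$ in the disc. Applying $M$ gives $(MT_1)^nE^b=(MT_2)^nE^b$ for all $n$. Therefore
\begin{equation}\label{eq:krylov}
(T_1-T_2)(MT_1)^nE^b\in\mathcal H(s)^\perp,\qquad n\ge0 .
\end{equation}

\subsection{Transverse electric fields}
Put $g(k):=(T_1(k)-T_2(k))\Psi(s)$. By \eqref{eq:krylov} and symmetry, $\langle(T_1M)^ng,E^b\rangle\equiv0$ for all $n$. Proposition~\ref{prop:cyclic} gives
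\begin{equation}\label{eq:TEdone}
\langle g(k),a^m_\alpha(s)\rangle=0\quad\text{for all $m$, $\alpha$ and all $k$ in the disc}.
\end{equation}
Since $\Psi$ is arbitrary, and $k$ and $-k$ correspond to the same $s$, this means that
\begin{equation}\label{eq:pmk}
\big(T_1(\pm k)-T_2(\pm k)\big)a^m_\alpha(s)\in\mathcal H(s)^\perp .
\end{equation}

\subsection{Transverse magnetic fields}
The resolvent identity and \eqref{eq:T} give $T_j(-k)-T_j(k)=2kT_j(k)PT_j(-k)$. With $a=a^m_\alpha(s)$, it follows that
$$
\big\langle(T_j(-k)-T_j(k))a,\Psi\big\rangle=2k\big\langle PT_j(-k)a,T_j(k)\Psi\big\rangle,\qquad j=1,2 .
$$
By \eqref{eq:pmk}, neither the left side nor the field $PT_j(-k)a$ depends on $j$. Subtracting the two identities, we obtain
\begin{equation}\label{eq:cross}
\big\langle T_1(-k)a^m_\alpha(s),Pg\big\rangle\equiv0\quad\text{for all $m$ and $\alpha$}.
\end{equation}
By \eqref{eq:TEdone}, the TE terms of \eqref{eq:P} vanish on $g$. Thus
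$$
Pg=\sum_{|\alpha|\ge1}k^{|\alpha|}\nu_\alpha(k)\,b_\alpha(s),\qquad
\nu_\alpha(k):=\frac1{4\pi^2}\int_{|t|<1}t^\alpha c_b\,\langle g,b^0(-kt)\rangle\frac{\sqrt{1-|t|^2}}{|t|^2}\,dt .
$$
Suppose that some $\nu_\alpha$ is not identically zero, and let $n$ be the least order of vanishing of the functions $k^{|\alpha|}\nu_\alpha(k)$ at $0$. Then $Pg=k^nb+O(k^{n+1})$, where $b$ is a nontrivial complex combination of the $b_\alpha(0)$ with $|\alpha|\le n$. By \eqref{eq:cross}, $\ft_{\sigma_1}(a,b)=0$ for all $a\in\mathcal A_n$. Taking real and imaginary parts, we contradict (N3).

So all $\nu_\alpha$ vanish. In particular, the continuous function $c_b\langle g,b^0(-kt)\rangle\sqrt{1-|t|^2}$ is orthogonal to every polynomial on the unit disc, and hence it is zero. For $k\ne0$, it follows that the entire function $\xi\mapsto\langle g(k),b^0(\xi,s)\rangle$ vanishes. Letting $k\to0$ and varying $\Psi$, we conclude that
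\begin{equation}\label{eq:static}
\big\langle(T_1(0)-T_2(0))a,b^0(\xi,0)\big\rangle=0\quad\text{for all}\quad a\in\mathcal H(0),\ \xi\in\C^2 .
\end{equation}

\subsection{Direct current measurements}
Now $s=0$. Let $f\in C_0^\infty(\R^2)$, and let $v_1$, $v_2$, $v^b$ solve \eqref{eq:dc} for $\sigma_1$, $\sigma_2$, $\gamma$. Comparison with \eqref{eq:va} shows that $V_j\nabla v_j=T_j(0)\nabla v^b$. For $\eta\ne0$, the function $\hat v^b(\eta,\cdot)$ is a combination of $\phi_0$ and $\phi_1$. By Plancherel's theorem, $\nabla v^b|_\Omega$ is annihilated by $\mathcal H(0)^\perp$, so it belongs to $\mathcal H(0)$. By \eqref{eq:static}, the current $J:=V_1\nabla v_1-V_2\nabla v_2$ annihilates every $b^0(\xi,0)$.

The difference $w=v_1-v_2$ solves $\nabla\cdot(\gamma\nabla w+J)=0$ with zero Neumann data, and $\hat w'=-\rho\hat w$ for $z>d$. Multiplying the equation for $\hat w$ by $\phi_m$ and integrating over $(0,d)$, we get
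$$
\langle J,b^m(-i\eta,0)\rangle=\rho^2h_m(0)\,\hat w(\eta,0)-\rho\big(\phi_m(d)+\rho h_m(d)\big)\hat w(\eta,d),\qquad\eta\ne0 .
$$
For $m=0$ we have $h_0(0)=0$ and $\phi_0(d),h_0(d)>0$. Hence $\hat w(\eta,d)=0$. For $m=1$ the identity then reads
$$
\rho^2\hat w(\eta,0)=\langle J,b^1(-i\eta,0)\rangle .
$$
The right side is entire in $\eta$, and it is of exponential type by Gronwall's inequality for \eqref{eq:odes}. Since $J=0$ for $z<d_0$, the weighted estimate in the proof of Lemma~\ref{lem:trace}, with $\lambda=\rho\ge1$, shows that the left side decays exponentially on $\R^2$. So its inverse Fourier transform is real-analytic and, by the Paley--Wiener theorem, compactly supported. Hence it vanishes, and $w|_{z=0}=0$. Thus $\mathcal D_{\sigma_1}f=\mathcal D_{\sigma_2}f$, and Theorem~\ref{thm:reduction} is proved. \qed

\section{Thin wire approach}\label{sec:wire}

In this section we show that the polarization tensors obey no algebraic relation, even if the conductivity is varied only in a small ball. All functions are real.

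\begin{Theorem}\label{thm:wire}
Let $\sigma$ be an admissible Lipschitz conductivity, let $B$ be a ball with $\overline B\subset\R^3_+$, and let $\mathcal W=\mathcal W_l$ for some $l$. If a polynomial $\Pi$ on the symmetric bilinear forms on $\mathcal W$ satisfies $\Pi(\ft_{e^\beta\sigma})=0$ for all $\beta\in C_0^\infty(B)$, then $\Pi=0$.
\end{Theorem}

Write $a\in\mathcal W$ as the sum of a polynomial field $a_0\in\mathcal A_l$ and a gradient, both depending linearly on $a$. Then the field $E_a=a+\nabla v_a$ has the form $a_0+\nabla u_a$, and $\nabla\cdot(\sigma E_a)=0$ in $\R^3_+$. By elliptic regularity, $u_a$ is of class $C^1$. So each piecewise smooth path $\mathcal C$ in $B$ defines a functional
$$
\ell_{\mathcal C}(a):=\int_{\mathcal C}E_a\cdot dx,\qquad\ell_{\mathcal C}\in\mathcal W^* .
$$

Let $\mathcal C$ be a smooth embedded arc in $B$. Choose coordinates $(t,y)\in\R\times\R^2$ on a neighborhood of $\mathcal C$ in which $\mathcal C=[0,1]\times\{0\}$. For small $r>0$, put $\epsilon=\exp(-r^{-2})$. Let $\delta(t)$ equal $r$ on $[0,r]\cup[1-r,1]$, equal $\epsilon$ on $[2r,1-2r]$, and interpolate linearly in between. Define
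$$
S_r:=\{0<t<1,\ |y|<\delta(t)\},\qquad m_r:=\delta(t)^{-2}\mathbf 1_{S_r},\qquad\sigma_r:=(1+m_r)\sigma .
$$
This is a very thin wire of conductance about one, grounded through two electrodes of size $r$.

\begin{Lemma}\label{lem:wire}
Along a sequence $r\to0$, the quadratic forms $r^{-1}(\ft_{\sigma_r}-\ft_\sigma)$ on $\mathcal W$ converge to a positive multiple of $\ell_{\mathcal C}^2$.
\end{Lemma}

\begin{proof}
Let $a$ lie in the unit ball of $\mathcal W$ for some norm, and put $\ell=\ell_{\mathcal C}(a)$. Writing $v=v_a+w$ in \eqref{eq:min}, we get
$$
\mathcal E_r:=(\ft_{\sigma_r}-\ft_\sigma)(a,a)=\min_{w\in\dot H^1}\int\big(\sigma\nabla w\cdot\nabla w+m_r\,\sigma(E_a+\nabla w)\cdot(E_a+\nabla w)\big)\,dx .
$$
We shall prove that
\begin{equation}\label{eq:twosided}
cr\ell^2-Cr^2\le\mathcal E_r\le Cr\ell^2+Cr^2 .
\end{equation}
This suffices, because a subsequential limit then lies between $c\ell_{\mathcal C}^2$ and $C\ell_{\mathcal C}^2$, and such a quadratic form is a positive multiple of $\ell_{\mathcal C}^2$.

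Write $a_0\cdot dx=A_0\,dt+A\cdot dy$, and put
$$
\Phi=u_a-u_a(0,0)+\int_0^tA_0(\tilde t,0)\,d\tilde t+A(t,0)\cdot y .
$$
Then $\Phi$ is $C^1$, $\Phi(0,0)=0$, $\Phi(1,0)=\ell$, and $|E_a-\nabla\Phi|\le C|y|$. Hence
\begin{equation}\label{eq:eddy}
\int m_r|E_a-\nabla\Phi|^2\,dx\le C\int_0^1\delta(t)^2\,dt\le Cr^3 .
\end{equation}

For the upper bound, let $\chi_0$ and $\chi_1$ be cutoffs equal to one within coordinate distance $3r$ of the two endpoints and zero beyond distance $4r$, with gradients $O(1/r)$. Let $\chi_2$ be a logarithmic cutoff in $|y|$, multiplied by a fixed cutoff in $t$. We choose it supported in the coordinate neighborhood and equal to one on $[0,1]\times\{|y|\le\epsilon\}$, with $\|\chi_2\|_{H^1}^2\le C/|\log\epsilon|=Cr^2$. The function $w=-\Phi\max(\chi_0,\chi_1,\chi_2)$ equals $-\Phi$ on $S_r$. Since $|\Phi|\le|\ell|+Cr$ on the supports of $\chi_0$ and $\chi_1$, we have $\|\nabla w\|_{L^2}^2\le Cr\ell^2+Cr^2$. With \eqref{eq:eddy}, this gives the upper bound.

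For the lower bound, let $w$ be the minimizer. For almost all $t_0\in(0,r)$ and $y_0$ with $|y_0|<1$, integrate $\nabla(\Phi+w)$ along the curve $t\mapsto(t,\delta(t)y_0)$, $t_0\le t\le1-t_0$. These curves have uniformly bounded speed, and the increment of $\Phi$ along them is $\ell+O(r)$. Squaring and averaging over $t_0$ and $y_0$, we get
$$
\ell^2\le Cr^2+Cr^{-3}\int_{S_r'}|w|^2\,dx+C\int m_r|\nabla(\Phi+w)|^2\,dx,
$$
where $S_r'$ is the part of $S_r$ with $t<r$ or $t>1-r$. By the H\"older and Sobolev inequalities, $\int_{S_r'}|w|^2\le Cr^2\|\nabla w\|_{L^2}^2$. Together with \eqref{eq:eddy}, this gives $\ell^2\le Cr^2+Cr^{-1}\mathcal E_r$, and \eqref{eq:twosided} follows.
\end{proof}

We also use unique continuation \cite{GL}: a weak solution of $\nabla\cdot(\sigma\nabla u)=0$, with $\sigma$ Lipschitz and uniformly elliptic on a connected open set, is zero if it vanishes on a nonempty open subset.

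\begin{proof}[Proof of Theorem~\ref{thm:wire}]
Suppose that a nonzero $\Pi$ with the stated property exists, and take one of least degree. It is not constant, and a nonzero partial derivative of it does not have the property. After replacing $\sigma$ by some $e^\beta\sigma$, we may therefore assume that $d\Pi\ne0$ at $\ft_\sigma$. The formula $Q(\ell,\ell)=d\Pi|_{\ft_\sigma}(\ell^2)$ then defines a nonzero symmetric bilinear form $Q$ on $\mathcal W^*$.

The function $\log(1+m_r)$ is the almost everywhere limit of a uniformly bounded sequence $\beta_n\in C_0^\infty(B)$. By \eqref{eq:va} and dominated convergence, $\ft_{e^{\beta_n}\sigma}\to\ft_{\sigma_r}$. Hence $\Pi(\ft_{\sigma_r})=0$. Dividing by $r$ and using Lemma~\ref{lem:wire}, we obtain
$$
Q(\ell_{\mathcal C},\ell_{\mathcal C})=0
$$
for every smooth embedded arc in $B$. Every piecewise smooth path has a smooth parametrization, and embeddings are dense in $C^1([0,1];\R^3)$. So the identity holds for all piecewise smooth paths in $B$.

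Let $\mathcal C_1$ and $\mathcal C_2$ be paths that start at the center of $B$. Running backwards along $\mathcal C_1$ and then along $\mathcal C_2$ gives the functional $\ell_{\mathcal C_2}-\ell_{\mathcal C_1}$. By polarization, $Q(\ell_{\mathcal C_1},\ell_{\mathcal C_2})=0$. To reach a contradiction, it remains to show that the functionals of such paths span $\mathcal W^*$.

If they all vanish at $a$, then $E_a=0$ in $B$. The polynomial $\nabla\times a_0=\nabla\times E_a$ is then identically zero. So $E_a$ is the gradient of a solution of the conductivity equation in $\R^3_+$, and $E_a=0$ everywhere by unique continuation. Thus $a=-\nabla v_a\in L^2(\R^3_+)$. Since $a$ is polynomial in $x'$, we get $a=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the theorem of Caro and Rogers \cite{CR}; see also \cite{Haberman}. It states that two positive scalar Lipschitz conductivities on the closure of a bounded Lipschitz domain in $\R^n$, $n\ge3$, are equal if their Dirichlet-to-Neumann maps are equal.

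The conductivities $e^\beta\sigma$, $\beta\in X$, are admissible and have the same background. Let $\Pi_l$ be the polynomials of Lemma~\ref{lem:poly}. The operator and the right side in \eqref{eq:va} depend analytically on $\beta$, so $\beta\mapsto\Pi_l(\ft_{e^\beta\sigma})$ is real-analytic on $X$. By Theorem~\ref{thm:wire}, it does not vanish identically. Therefore
$$
X_0:=\bigcup_{l\ge1}\{\beta\in X:\Pi_l(\ft_{e^\beta\sigma})=0\}
$$
is negligible, and $\sigma_1=e^\beta\sigma$ is nondegenerate for $\beta\notin X_0$. If $\sigma_2$ is as in the statement, then Theorem~\ref{thm:reduction} shows that the backgrounds agree and that $\mathcal D_{\sigma_1}=\mathcal D_{\sigma_2}$.

It remains to move the measurements from the surface to $\p\Omega$, which is a standard argument. Let $K\subset\Omega$ be a compact convex set containing the supports of both anomalies. The set $\R^3_+\setminus K$ is connected, and $\sigma_1=\sigma_2=\gamma$ there. For $f\in C_0^\infty(\R^2)$, the solutions $v_1,v_2$ of \eqref{eq:dc} have the same Cauchy data on $z=0$. By the ordinary differential equation for their Fourier transforms, they agree for $z<d_0$. By unique continuation, they agree outside $K$.

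For $q\in H^{-1/2}(\p\Omega)$, let $w_j\in\dot H^1$ solve $\int\sigma_j\nabla w_j\cdot\nabla w\,dx=\langle q,w\rangle_{\p\Omega}$ for all $w\in\dot H^1$. Then
$$
\int_{\R^2}f(x')w_j(x',0)\,dx'=\langle q,v_j\rangle_{\p\Omega},
$$
and the right side does not depend on $j$. So $w_1$ and $w_2$ have the same Cauchy data on $z=0$, and they too agree outside $K$.

Let $\Lambda_j$ be the Dirichlet-to-Neumann map of $\sigma_j$ on $\Omega$. Let $\Lambda_e$ be that of $\gamma$ on $\R^3_+\setminus\overline\Omega$, with zero Neumann data on $z=0$. The operator $\Lambda_j+\Lambda_e$ is coercive on $H^{1/2}(\p\Omega)$, and $w_j|_{\p\Omega}=(\Lambda_j+\Lambda_e)^{-1}q$. Hence $\Lambda_1=\Lambda_2$. By \cite{CR}, $\sigma_1=\sigma_2$ in $\Omega$, and therefore in $\R^3_+$. \qed

\appendix

\section{Properties of negligible sets}\label{sec:app}

Let $f\not\equiv0$ be real-analytic on a real Banach space $X$. By the identity theorem, its zero set is closed and has empty interior. By Baire's theorem, the complement of a negligible set is therefore a dense $G_\delta$.

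Suppose that $X$ is separable and carries a Gaussian measure of full support. Its Cameron--Martin space contains a countable set $\mathcal S$ that is dense in $X$. Since $f$ has no zero of infinite order, each of its zeros lies in one of the countably many sets
$$
\{g=0,\ \p_hg\ne0\},\qquad g=\p_{h_1}\cdots\p_{h_n}f,\quad n\ge0,\quad h,h_1,\dots,h_n\in\mathcal S .
$$
Such a set meets each line parallel to $h$ in a countable set. The conditional measures on these lines are nondegenerate Gaussians, so the set has measure zero. Hence every negligible set has measure zero.

\begin{thebibliography}{99}

\bibitem{AK} H.~Ammari and H.~Kang, \emph{Polarization and Moment Tensors}, Springer, New York, 2007.

\bibitem{AdH} Y.~M. Assylbekov and M.~V. de~Hoop, \emph{Unique recovery of electrical conductivity and magnetic permeability from Magneto-Telluric data}, arXiv:2012.00149.

\bibitem{Bailey} R.~C. Bailey, \emph{Inversion of the geomagnetic induction problem}, Proc. Roy. Soc. London Ser. A, 315 (1970), pp.~185--194.

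\bibitem{BD} M.~N. Berdichevsky and V.~I. Dmitriev, \emph{Models and Methods of Magnetotellurics}, Springer, Berlin, 2008.

\bibitem{Cagniard} L.~Cagniard, \emph{Basic theory of the magneto-telluric method of geophysical prospecting}, Geophysics, 18 (1953), pp.~605--635.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci., 12 (2002), pp.~1153--1176.

\bibitem{CR} P.~Caro and K.~M. Rogers, \emph{Global uniqueness for the Calder\'on problem with Lipschitz conductivities}, Forum Math. Pi, 4 (2016), e2.

\bibitem{ChaveJones} A.~D. Chave and A.~G. Jones, eds., \emph{The Magnetotelluric Method: Theory and Practice}, Cambridge University Press, 2012.

\bibitem{CD} T.~J. Christiansen and K.~Datchev, \emph{Low energy resolvent expansions in dimension two}, arXiv:2312.13446.

\bibitem{GL} N.~Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J., 35 (1986), pp.~245--268.

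\bibitem{Haberman} B.~Haberman, \emph{Uniqueness in Calder\'on's problem for conductivities with unbounded gradient}, Comm. Math. Phys., 340 (2015), pp.~639--659.

\bibitem{HRT} X.~Huang, Z.~Ren, and J.~Tang, \emph{Geomagnetic $Q$-response inversion as a Calder\'on-type inverse boundary value problem}, arXiv:2611.19938.

\bibitem{KW} S.~Kotani and S.~Watanabe, \emph{Krein's spectral theory of strings and generalized diffusion processes}, in Functional Analysis in Markov Processes, Lecture Notes in Math. 923, Springer, 1982, pp.~235--259.

\bibitem{Lassas} M.~Lassas, \emph{The impedance imaging problem as a low-frequency limit}, Inverse Problems, 13 (1997), pp.~1503--1518.

\bibitem{ORS} L.~Oksanen, Rakesh, and M.~Salo, \emph{Rigidity in fixed angle inverse scattering for Riemannian metrics}, arXiv:2410.06864.

\bibitem{OPS} P.~Ola, L.~P\"aiv\"arinta, and E.~Somersalo, \emph{An inverse boundary value problem in electrodynamics}, Duke Math. J., 70 (1993), pp.~617--653.

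\bibitem{RS} Rakesh and M.~Salo, \emph{The fixed angle scattering problem and wave equation inverse problems with two measurements}, Inverse Problems, 36 (2020), 035005.

\bibitem{SU} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987), pp.~153--169.

\bibitem{Tikhonov50} A.~N. Tikhonov, \emph{On determining electrical characteristics of the deep layers of the Earth's crust}, Dokl. Akad. Nauk SSSR, 73 (1950), pp.~295--297.

\bibitem{Tikhonov65} A.~N. Tikhonov, \emph{Mathematical basis of the theory of electromagnetic soundings}, USSR Comput. Math. Math. Phys., 5 (1965), pp.~207--211.

\bibitem{Weidelt72} P.~Weidelt, \emph{The inverse problem of geomagnetic induction}, Z. Geophys., 38 (1972), pp.~257--289.

\bibitem{Weidelt75} P.~Weidelt, \emph{Electromagnetic induction in three-dimensional structures}, J. Geophys., 41 (1975), pp.~85--109.

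\end{thebibliography}

\end{document}
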